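\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\hM}{\hat{\mathcal M}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\hE}{\hat{\mathcal E}}
\newcommand{\uE}{\underline{\mathcal E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\title{Large deviations for hypoelliptic diffusion bridges\\ on arbitrary sub-Riemannian manifolds}
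\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We remove compactness from the small noise large deviation principle (LDP) for pinned hypoelliptic diffusions on a sub-Riemannian manifold. For an arbitrary smooth drift, the LDP holds on the path space of the manifold if and only if the manifold is complete. Without completeness, we prove lower and upper estimates on the path space of the end compactification. Each of them is the exact rate for a suitable drift, and an LDP holds for every drift if and only if they coincide. For drifts which are horizontal and bounded near infinity, we determine all enlargements of the manifold in which the LDP holds.
\end{abstract}

\section{Introduction}

Let $Z_0,\dots,Z_k$ be smooth vector fields on a manifold $\cM$ and let $\beta$ be a $k$-dimensional Brownian motion. Freidlin--Wentzell theory provides a large deviation principle (LDP), as $\ve\searrow0$, for the solution of the stochastic differential equation
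\[
dX^\ve_s=\ve\sum_{i=1}^kZ_i(X^\ve_s)\circ d\beta^i_s+\ve^2Z_0(X^\ve_s)\,ds,\qquad X_0^\ve=x .
\]
If $Z_1,\dots,Z_k$ are bracket generating, the solution can be pinned at any point $y$ at time $1$. We are concerned with the LDP for the pinned process.

Hsu \cite{hsu1} proved it for Brownian bridges on complete Riemannian manifolds. Inahama \cite{in1,in2} treated Euclidean spaces under boundedness conditions on the coefficients, and Bailleul \cite{bai} treated sums of squares on compact manifolds. Our starting point is the theorem of Inahama \cite{in3}. On a compact sub-Riemannian manifold of constant rank, for the generator $\ve^2(\Delta_{\rm sub}/2+V)$ with an arbitrary smooth $V$, it gives the LDP with half the energy as rate function, up to an additive constant.

On incomplete manifolds, attention has been focused on Varadhan's formula for the heat kernel. Azencott \cite{az} and Hsu \cite{hsu2} showed by examples that it can fail. Hsu proved it in the elliptic case under the condition
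\begin{equation}\label{hsu}
d(x,y)\le d(x,\infty)+d(y,\infty).
\end{equation}
Bailleul and Norris \cite{bn} extended this to sub-Riemannian manifolds with horizontal drift, and showed that \eqref{hsu} is unnecessary if the drift is also bounded. They also proved concentration of the bridge near a unique minimizer. Neel and Sacchelli \cite{ns} allowed an arbitrary drift when \eqref{hsu} is strict. We know of no LDP for the bridges in these settings.

In this paper we make no global assumption, and we allow the rank to vary. We show that completeness is necessary and sufficient for the theorem of \cite{in3}, whatever the drift is. When it holds, the LDP is valid even for the norm given by L\'evy's modulus of continuity. On an incomplete manifold the right state space for a general drift turns out to be the end compactification. There the large deviations lie between two explicit energies, and both are attained. As a by-product, \eqref{hsu} is replaced by a necessary and sufficient condition.

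We do not use rough paths or quasi-sure analysis. The hypoelliptic input consists of two estimates on $\R^n$, due to Kusuoka--Stroock and L\'eandre, which we localize in the spirit of \cite{az,hsu2,ns}. For drifts which are horizontal and bounded near infinity we use the weighted $L^2$ method of Davies \cite{dav}, as was done in \cite{bn}; see \cite{hr,hm} for related estimates on Dirichlet spaces. The main new ingredient is a drift which carries the process along all ends at no exponential cost, at all small noise levels simultaneously. It can be regarded as a systematic version of the examples of Azencott and Hsu.

Section \ref{s.main} contains the statements and Section \ref{s.pre} the heat kernel estimates. In Section \ref{s.un} we deduce most of the results from estimates for unnormalized pinned measures, which are proved in Sections \ref{s.low} and \ref{s.up}. The extremal drifts are constructed in Section \ref{s.fast}. Appendix \ref{s.app} deals with L\'evy's modulus.

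The following notation is used throughout.
\begin{itemize}
\item The small parameter is $t=\ve^2\in(0,1]$. Times along a path are denoted by $s,u$.
\item For a metric space $(\cY,\rho)$, we put $\Omega(\cY)=C([0,1],\cY)$, with the uniform distance $\rho_\infty$. The paths from $x$ to $y$ form the subset $\Omega_{x,y}(\cY)$.
\item Finite measures $\{\mu^t\}$ satisfy an LDP if there is a lower semicontinuous rate function $I$ such that, for all Borel sets $A$,
\[
-\inf_{A^\circ}I\le\liminf_{t\searrow0}t\log\mu^t(A)\le\limsup_{t\searrow0}t\log\mu^t(A)\le-\inf_{\bar A}I .
\]
It is good if its sublevel sets are compact.
\item We put $\psi(\sigma)=\sqrt{\sigma\log(e/\sigma)}$, which is increasing on $(0,1]$. For a vector-valued path $g$, we put $[g]_\sigma=\sup_{0<u-s\le\sigma}|g_u-g_s|/\psi(u-s)$.
\end{itemize}

\section{Setting and main results}\label{s.main}

Let $\cM$ be a connected, second countable smooth manifold without boundary, of dimension $n\ge1$. Let $Z_1,\dots,Z_k$ be smooth vector fields which, with their iterated brackets, span every tangent space. Write $Z_v=\sum_iv_iZ_i$ for $v\in\R^k$ and $\nabla f=(Z_1f,\dots,Z_kf)$. A vector field is \emph{horizontal} if it equals $\sum_ib_iZ_i$ with smooth $b_i$. Fix a smooth volume $\vol$ and a smooth vector field $V$, the drift, and put
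\[
\Delta_{\rm sub}f=\sum_{i=1}^k\dv\bigl((Z_if)Z_i\bigr),\qquad L=\tfrac12\Delta_{\rm sub}+V .
\]
This includes the constant rank structures $(\mathcal D,g)$ of \cite{in3}: embed $\mathcal D$ isometrically in a trivial bundle $\cM\times\R^k$, and let the $Z_i$ be the orthogonal projections of the standard basis.

The energy $\cE(\gamma)$ of a path is the infimum of $\int|h_s|^2ds$ over all controls $h$ such that $\gamma$ is absolutely continuous and $\gamma'_s=Z_{h_s}(\gamma_s)$ a.e., with $\inf\emptyset=\infty$. The sub-Riemannian distance is given by $d(x,y)^2=\inf_{\Omega_{x,y}(\cM)}\cE$. By the Chow--Rashevskii theorem it is finite and induces the manifold topology; see \cite{abb}. Recall that
\begin{equation}\label{energy}
\cE(\gamma)=\sup\sum_j\frac{d(\gamma_{s_j},\gamma_{u_j})^2}{u_j-s_j},
\end{equation}
where the supremum is over finite families of non-overlapping intervals $[s_j,u_j]$. (One inequality is Cauchy--Schwarz. For the other, interpolate $\gamma$ by almost minimizing paths and take a weak limit of their controls.)

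Let $X$ be the $L$-diffusion, killed at its explosion time $\zeta$. Denote its semigroup by $P_t$ and its smooth positive density with respect to $\vol$ by $p_t(x,y)$. The \emph{unnormalized pinned measure} $\B^t_{x,y}$ on $\Omega_{x,y}(\cM)$ is the measure under which $(\omega_{s_1},\dots,\omega_{s_m})$ has density
\[
\prod_{i=0}^mp_{t(s_{i+1}-s_i)}(z_i,z_{i+1}),\qquad 0=s_0<s_1<\dots<s_{m+1}=1,\quad z_0=x,\ z_{m+1}=y ;
\]
see \cite[Section 1]{bmn}. The pinned diffusion measure of $tL$ is $\Q^t_{x,y}=\B^t_{x,y}/p_t(x,y)$. It depends on $L$ but not otherwise on $\vol$. We abbreviate
\[
\Lambda^-(A)=\liminf_{t\searrow0}t\log\B^t_{x,y}(A),\qquad \Lambda^+(A)=\limsup_{t\searrow0}t\log\B^t_{x,y}(A).
\]

Our first theorem gives the exact range of validity of the main theorem of \cite{in3}.

\begin{theorem}\label{t.complete}
Let $V$ and $x,y\in\cM$ be arbitrary. Then $\{\Q^t_{x,y}\}$ satisfies an LDP on $\Omega_{x,y}(\cM)$ if and only if $(\cM,d)$ is complete. In that case the rate function is good and equals
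\[
J=\tfrac12\{\cE-d(x,y)^2\}.
\]
Moreover, for any smooth embedding $\iota\colon\cM\to\R^q$, the LDP remains true if interiors and closures are taken for the (possibly infinite) distance $[\iota\circ\omega-\iota\circ\omega']_1$.
\end{theorem}

To treat incomplete manifolds we must enlarge the state space. Let $(\cY,\rho)$ be a metric space containing $\cM$ as a topological subspace. The \emph{relaxed energy} of $\eta\in\Omega_{x,y}(\cY)$ is
\[
\uE(\eta)=\lim_{\kappa\searrow0}\inf\{\cE(\gamma)\mid\gamma\in\Omega_{x,y}(\cM),\ \rho_\infty(\gamma,\eta)<\kappa\}.
\]
It is lower semicontinuous. Its infimum over an open set $O$ is that of $\cE$ over $O\cap\Omega_{x,y}(\cM)$.

The basic example is Freudenthal's end compactification $\hM$ \cite{fr}. For a compact $K\subset\cM$, call a component $\cC$ of $\cM\setminus K$ \emph{unbounded} if its closure is not compact. An \emph{end} selects an unbounded component for each $K$, compatibly with inclusions. Let $\hat\cC$ be $\cC$ together with the ends which select it. The sets $\hat\cC$ and the open subsets of $\cM$ form a base of a compact metrizable topology on $\hM=\cM\cup\{\text{ends}\}$. Smooth functions $f$ such that $df$ has compact support extend continuously to $\hM$ and separate its points. We choose a separating sequence $f_j$ of such functions with $|f_j|\le1$ and $|\nabla f_j|\le1$, and equip $\hM$ with the distance
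\begin{equation}\label{rho}
\rho(z,w)=\sum_{j\ge1}2^{-j}|f_j(z)-f_j(w)| .
\end{equation}
Thus $\rho\le d$ on $\cM$.

For $\eta\in\Omega(\hM)$, define $\hE(\eta)$ by the right side of \eqref{energy}, using only intervals on which $\eta$ stays in $\cM$. In other words, $\hE(\eta)$ is the sum of the energies of $\eta$ on the components of $\eta^{-1}(\cM)$, and the time spent at the ends is free. The function $\hE$ is lower semicontinuous and extends $\cE$, so $\hE\le\uE$. Put
\[
\hat d(x,y)^2=\inf_{\Omega_{x,y}(\hM)}\hE .
\]
Finally, call $V$ \emph{tame} if $V=V_0+\sum_ib_iZ_i$, where $V_0$ is any compactly supported smooth vector field and the $b_i$ are smooth and bounded. On a compact manifold every drift is tame.

The next theorem is our main result. All LDPs in it are on $\Omega_{x,y}(\hM)$.

\begin{theorem}\label{t.ends}
Let $\cM$ be any sub-Riemannian manifold as above.

\noindent{\rm(i)} For all $V,x,y$ and all Borel sets $A\subset\Omega_{x,y}(\hM)$,
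\[
-\tfrac12\inf_{A^\circ}\uE\le\Lambda^-(A)\le\Lambda^+(A)\le-\tfrac12\inf_{\bar A}\hE .
\]
{\rm(ii)} If $V$ is tame, then $\{\Q^t_{x,y}\}$ satisfies an LDP with the good rate function $\frac12\{\uE-d(x,y)^2\}$, for all $x,y$.

\noindent{\rm(iii)} For every $V$ and every compact $K\subset\cM$ there is a horizontal vector field $W$, vanishing on $K$, with the following property. For the drift $V+W$ and all $x,y$, the measures $\{\B^t_{x,y}\}$ satisfy an LDP with rate function $\frac12\hE$. Hence $\{\Q^t_{x,y}\}$ satisfies an LDP with the good rate function $\frac12\{\hE-\hat d(x,y)^2\}$.

\noindent{\rm(iv)} Fix $x,y$. Then $\{\Q^t_{x,y}\}$ satisfies an LDP for every drift, with a rate function which is allowed to depend on the drift, if and only if $\hE=\uE$ on $\Omega_{x,y}(\hM)$.
\end{theorem}

Taking the whole path space in (i) and (iii), we obtain the following.

\begin{corollary}\label{c.var}
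Varadhan's formula $\lim_{t\searrow0}2t\log p_t(x,y)=-d(x,y)^2$ holds at $(x,y)$ for every drift if and only if $\hat d(x,y)=d(x,y)$.
\end{corollary}

\begin{remark}
Here and in \eqref{hsu}, $d(x,\infty)=\sup_Kd(x,\cM\setminus K)$, over compact $K$. A path from $x$ to $y$ which meets an end has $\hE\ge(d(x,\infty)+d(y,\infty))^2$. So \eqref{hsu} implies $\hat d(x,y)=d(x,y)$. The converse is false. If $\cM$ is $\R^n$ minus finitely many points and $n\ge2$, then $\hE=\uE$ and $\hat d=d$, whereas \eqref{hsu} fails when $x$ and $y$ are close to different punctures. In the open unit disc, on the other hand, $\hat d(x,y)=\min\{|x-y|,\,2-|x|-|y|\}$, and some drifts admit no LDP at all. We do not attempt to list the rate functions which can occur strictly between the two extremes.
\end{remark}

For tame drifts the state space can be much finer than $\hM$. Consider the following condition on $(\cY,\rho)$.
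\begin{itemize}
\item[(C)] Every $d$-bounded set $D\subset\cM$ is relatively compact in $\cY$, and the inclusion $(D,d)\to(\cY,\rho)$ is uniformly continuous.
\end{itemize}

\begin{theorem}\label{t.tame}
Let $(\cY,\rho)$ be a metric space containing $\cM$ as a topological subspace, and let $x,y\in\cM$.

\noindent{\rm(i)} If $\{\Q^t_{x,y}\}$ satisfies an LDP on $\Omega_{x,y}(\cY)$ for some drift, then {\rm(C)} holds.

\noindent{\rm(ii)} If {\rm(C)} holds and $V$ is tame, then $\{\Q^t_{x,y}\}$ satisfies an LDP on $\Omega_{x,y}(\cY)$ with the good rate function $\frac12\{\uE-d(x,y)^2\}$.
\end{theorem}

\begin{remark}
The metric completion of $\cM$ satisfies (C) exactly when $d$-bounded sets are totally bounded. If $\cM$ is a connected open subset of a complete sub-Riemannian manifold $\cY$, then (C) always holds. So the theorem covers bridges conditioned to stay in an arbitrary domain, with no regularity of the boundary. Since $\vol$ is arbitrary, it also covers horizontal gradient drifts of any growth.
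\end{remark}

\section{Preliminaries from stochastic analysis}\label{s.pre}

We use the Markov property of pinned measures freely. In particular, for $u<1$, the restriction of $\B^t_{x,y}$ to the events up to time $u$ has density $p_{t(1-u)}(X_{tu},y)1_{\{tu<\zeta\}}$ with respect to the law of $(X_{ts})_{s\le u}$. For an open set $U$, let $p^U_t$ be the density of $X$ killed on leaving $U$. The restriction of $\B^t_{x,y}$ to $\Omega(U)$ is the pinned measure of the killed process. It has mass $p^U_t(x,y)$ and depends only on $L|_U$.

\subsection{Local estimates}

Let $\tilde L=\frac12\sum_{i\ge1}Y_i^2+Y_0$ on $\R^n$, where the vector fields are bounded with bounded derivatives of all orders. Suppose that the $Y_i$, $i\ge1$, and their brackets up to some fixed length span $\R^n$ uniformly. Let $\tilde p$ be the heat kernel and $\tilde d$ the sub-Riemannian distance. We need two known results, for $z,w$ in an arbitrary compact set. First, by \cite[Section 3]{ks}, there are constants $C,N,c>0$ such that
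\begin{equation}\label{KS}
\tilde p_t(z,w)+|\partial_z\tilde p_t(z,w)|\le Ct^{-N}e^{-c|z-w|^2/t},\qquad t\le1 .
\end{equation}
Second, by \cite{le1,le2},
\begin{equation}\label{Le}
t\log\tilde p_t(z,w)\to-\tilde d(z,w)^2/2\qquad\text{uniformly as }t\searrow0 .
\end{equation}

\begin{lemma}\label{l.loc}
Let $U_0$ be an open neighborhood of $o\in\cM$. There are an open neighborhood $B$ of $o$, relatively compact in $U_0$, and constants $C,N$, which depend on $L$ only through $L|_{U_0}$, such that the following hold for every open $U\supset U_0$.

\noindent{\rm(a)} For $t\le1$ and $w\in B$, we have $p^U_t(z,w)\le Ct^{-N}$ for all $z\in U$, and $p^U_t(z,w)\le C$ for $z\in U\setminus U_0$.

\noindent{\rm(b)} $t\log p^U_t(z,w)\to-d(z,w)^2/2$ uniformly on $B\times B$.
\end{lemma}

We call such a $B$ a \emph{good neighborhood} for $U_0$. If $U_0$ is not mentioned, it is $\cM$.

\begin{proof}
Write $L=\frac12\sum_iZ_i^2+Z_0$. Identify a coordinate ball around $o$, relatively compact in $U_0$, with a ball of $\R^n$. Take a smooth $\phi$ with values in $[0,1]$, compactly supported in this ball and equal to $1$ on an open set $U_1\ni o$. Then \eqref{KS} and \eqref{Le} apply to
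\[
\tilde L=\tfrac12\sum_i(\phi Z_i)^2+\tfrac12\sum_j((1-\phi)\partial_j)^2+\phi Z_0 ,
\]
which equals $L$ on $U_1$. On $U_1$ we normalize $\tilde p$ with respect to $\vol$. Take $\chi\in C_c^\infty(U_1,[0,1])$ and $B\ni o$ such that $\chi=1$ near $\bar B$. For $g\in C_c^\infty(B)$, It\^o's formula applied to $\chi(X_s)\tilde P_{t-s}g(X_s)$ gives
\[
P^U_tg=\chi\tilde P_tg+\int_0^tP^U_s\bigl([L,\chi]\tilde P_{t-s}g\bigr)\,ds .
\]
The commutator $[L,\chi]$ is of first order, with coefficients supported away from $\bar B$. By \eqref{KS} the integral is bounded by $Ce^{-c/t}\|g\|_{L^1}$, for new constants $C,c>0$. Hence
\[
|p^U_t(z,w)-\chi(z)\tilde p_t(z,w)|\le Ce^{-c/t},\qquad z\in U,\ w\in B,\ t\le1 .
\]
This proves (a). Now shrink $B$ so that $\tilde d=d$ and $d^2\le c$ on $B\times B$. Then (b) follows from \eqref{Le}.
\end{proof}

\subsection{$L^2$ estimates for tame drifts}

The next lemma is standard. We include the argument since it is what allows $V_0$ to be non-horizontal.

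\begin{lemma}\label{l.smooth}
Let $f$ be bounded and $1$-Lipschitz for $d$, and let $\kappa>0$. There is a smooth $\tilde f$ with $|\tilde f-f|\le\kappa$ and $|\nabla\tilde f|\le1$.
\end{lemma}

\begin{proof}
The flow of $Z_v$ moves points at $d$-speed at most $|v|$. So the distributional gradient satisfies $|\nabla f|\le1$ a.e. In a chart, let $\varrho_\delta$ be a mollifier. The operator $f\mapsto Z_i(f*\varrho_\delta)-(Z_if)*\varrho_\delta$ kills constants, and its kernel has bounded $L^1$ norm and range $\delta$. As $f$ is continuous, this expression tends to $0$ locally uniformly. Thus, on each relatively compact chart, $f$ is a uniform limit of smooth functions with $|\nabla\cdot|\le1+\kappa'$, for any $\kappa'>0$.

Glue such approximations $g_j$ by a locally finite partition of unity $\phi_j$. Since $\nabla\sum_j\phi_jg_j=\sum_j\phi_j\nabla g_j+\sum_j(g_j-f)\nabla\phi_j$, we can make the error at most $\kappa'$ and the gradient at most $1+2\kappa'$. Divide by $1+2\kappa'$ and take $\kappa'$ small.
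\end{proof}

Below, $\|\cdot\|$ denotes the norm or the operator norm on $L^2(\vol)$.

\begin{lemma}\label{l.dav}
Let $V$ be tame. If $f$ is smooth and bounded with $|\nabla f|\le1$, there is a constant $H$ such that
\begin{equation}\label{dav}
\|e^{-\lambda f}P_\tau e^{\lambda f}\|\le\exp\{\tau(\lambda^2/2+H|\lambda|+H)\},\qquad\lambda\in\R,\ \tau>0 .
\end{equation}
Consequently, for all Borel sets $E,F\subset\cM$,
\begin{equation}\label{dg}
\limsup_{\tau\searrow0}\tau\log\|1_EP_\tau1_F\|\le-d(E,F)^2/2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $U\supset\supp V_0$ be open and relatively compact, and let $\chi\in C_c^\infty(\cM,[0,1])$ equal $1$ on $U$. Put
\[
L^\chi g=\tfrac12\sum_i\dv(\chi^2(Z_ig)Z_i)+V^\chi g,\qquad V^\chi=V_0+\chi\sum_ib_iZ_i .
\]
This operator generates the solution of a stochastic differential equation with compactly supported smooth coefficients. So, for $g\in C_c^\infty$, the function $\varphi=e^{-\lambda f}P^\chi_\tau(e^{\lambda f}g)$ is smooth and is supported in a fixed compact set. Integration by parts gives
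\[
\frac12\frac{d}{d\tau}\|\varphi\|^2=\int\Bigl\{-\frac{\chi^2}2|\nabla\varphi|^2+\frac{\lambda^2\chi^2}2|\nabla f|^2\varphi^2+\lambda(V^\chi f)\varphi^2-\frac{\dv V_0}2\varphi^2+\chi\varphi\,b\cdot\nabla\varphi\Bigr\}d\vol .
\]
The last term is at most $\frac12\chi^2|\nabla\varphi|^2+\frac12|b|^2\varphi^2$, and $|V^\chi f|\le\sup|V_0f|+\sup|b|$. Hence \eqref{dav} holds for $P^\chi$, with $H$ independent of $\chi$. On non-negative functions $P^U_\tau\le P^\chi_\tau$, and $P^U_\tau$ increases to $P_\tau$ as $U\nearrow\cM$. This proves \eqref{dav}.

For \eqref{dg}, put $r=d(E,F)$ and apply Lemma \ref{l.smooth} to $d(E,\cdot)\wedge r$. Then \eqref{dav} with $\lambda=r/\tau$ gives $\|1_EP_\tau1_F\|\le\exp\{-r(r-2\kappa)/\tau+r^2/(2\tau)+Hr+H\tau\}$. Let $\tau\searrow0$ and then $\kappa\searrow0$.
\end{proof}

\section{Large deviations for unnormalized pinned measures}\label{s.un}

The following estimates are proved in Sections \ref{s.low} and \ref{s.up}.

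\begin{theorem}\label{t.un}
{\rm(i)} Let $\gamma\in\Omega(\cM)$, $b>\cE(\gamma)$, and let $O$ be a neighborhood of $\gamma$ in $\Omega(\cM)$. There are neighborhoods $E$ of $\gamma_0$ and $F$ of $\gamma_1$ such that
\[
\liminf_{t\searrow0}t\log\inf_{z\in E,\,w\in F}\B^t_{z,w}(O)\ge-b/2 .
\]
{\rm(ii)} Along every sequence $t\searrow0$, the measures $\B^t_{x,y}$ are exponentially tight on $\Omega_{x,y}(\hM)$. For closed $A\subset\Omega_{x,y}(\hM)$ we have $\Lambda^+(A)\le-\frac12\inf_A\hE$.

\noindent{\rm(iii)} If $V$ is tame and $\cY$ satisfies {\rm(C)}, then $\uE$ is good, and $\Lambda^+(A)\le-\frac12\inf_A\uE$ for closed $A\subset\Omega_{x,y}(\cY)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t.ends} {\rm(i), (ii)} and \ref{t.tame} {\rm(ii)}]
Theorem \ref{t.un} (i) gives $\Lambda^-(O)\ge-\frac12\inf_O\uE$ for open $O\subset\Omega_{x,y}(\cY)$, for every $\cY$. Together with (ii), this is Theorem \ref{t.ends} (i). Together with (iii), it is an LDP for $\{\B^t_{x,y}\}$. Applied to the whole space, this LDP gives $2t\log p_t(x,y)\to-d(x,y)^2$, and Theorem \ref{t.tame} (ii) follows. Since $\hM$ is compact and $\rho\le d$, Theorem \ref{t.ends} (ii) is a special case.
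\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tame} {\rm(i)}]
Suppose that (C) fails. We first find $b<\infty$ and paths $\gamma^j\in\Omega_{x,y}(\cM)$ with $\cE(\gamma^j)<b$ which have no convergent subsequence in $\Omega(\cY)$. If a $d$-bounded sequence $z_j$ has no convergent subsequence in $\cY$, let $\gamma^j$ pass through $z_j$ at time $1/2$. Otherwise there are $d$-bounded sequences $z_j,w_j$ with $\theta_j=d(z_j,w_j)\to0$ and $\inf_j\rho(z_j,w_j)>0$. Then let $\gamma^j$ pass through $z_j$ at time $1/2$ and through $w_j$ at time $1/2+\theta_j$.

Next, $\B^t_{x,y}(\cE<\infty)=0$. Indeed, if $f\in C_c^\infty$ and $\nabla f(x)\ne0$, then $f(X)$ has positive quadratic variation on every initial interval, while $f\circ\gamma$ has bounded variation if $\cE(\gamma)<\infty$. By Theorem \ref{t.un} (i) and inner regularity, there are $t_j<1/j$ and compact sets
\[
A_j\subset\{\omega\in\Omega_{x,y}(\cM)\mid\rho_\infty(\omega,\gamma^j)<1/j,\ \cE(\omega)=\infty\}
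\]
with $\B^{t_j}_{x,y}(A_j)\ge e^{-b/(2t_j)}$. The union $A=\bigcup_jA_j$ is closed in $\Omega(\cY)$, since $(\gamma^j)$ has no convergent subsequence. As $p_t(x,y)\le Ct^{-N}$, we get $\limsup t\log\Q^t_{x,y}(A)\ge-b/2$.

Now assume an LDP with rate function $I$. Let $\omega\in A$ and $a>0$. By Theorem \ref{t.un} (ii) and the lower semicontinuity of $\hE$, the path $\omega$ has a neighborhood $O$ in $\Omega_{x,y}(\cM)$ with $\Lambda^+(O)\le-a$. We may take $O$ to be the trace of an open subset of $\Omega_{x,y}(\cY)$. Also $\liminf2t\log p_t(x,y)\ge-d(x,y)^2$ by Theorem \ref{t.un} (i). The lower estimate of the LDP therefore gives $I(\omega)\ge a-d(x,y)^2/2$. So $I=\infty$ on $A$, which contradicts the upper estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.complete}]
For $(\cY,\rho)=(\cM,d)$, condition (C) says that closed balls are compact. By the Hopf--Rinow theorem for length spaces, this is equivalent to completeness. So necessity follows from Theorem \ref{t.tame} (i).

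Let $\cM$ be complete. Then $\cE$ is good by the Arzel\`a--Ascoli theorem. A path from $x$ which meets an end has $\hE=\infty$, because it leaves every ball before doing so. Hence, for closed $A\subset\Omega_{x,y}(\cM)$, the infimum of $\hE$ over the closure of $A$ in $\Omega(\hM)$ is $\inf_A\cE$. Theorem \ref{t.un} (i), (ii) now give the LDP for $\{\B^t_{x,y}\}$ with rate function $\cE/2$, and we normalize as before. The last assertion is proved in Appendix \ref{s.app}.
\end{proof}

\section{Lower estimate}\label{s.low}

\begin{proof}[Proof of Theorem \ref{t.un} {\rm(i)}]
Choose $r>0$ such that $O$ contains all $\omega$ with $d(\omega_s,\gamma_s)<2r$ for all $s$. Each point $o$ of $\gamma$ has a good neighborhood for the ball $\{d(o,\cdot)<r\}$. By compactness there is a partition $0=s_0<\dots<s_m=1$ such that $\gamma([s_{i-1},s_i])$ lies in a good neighborhood $B_i$ for such a ball $U_i$.

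Take open neighborhoods $E_i$ of $\gamma_{s_i}$ with $E_{i-1}\cup E_i\subset B_i$. By \eqref{energy} we can take them so small that $\sum_id(z_{i-1},z_i)^2/(s_i-s_{i-1})<b$ whenever $z_i\in E_i$ for all $i$. A path which stays in $U_i$ during $[s_{i-1},s_i]$, for each $i$, belongs to $O$. Hence, for $z_0\in E_0$ and $z_m\in E_m$,
\[
\B^t_{z_0,z_m}(O)\ge\int_{E_1\times\dots\times E_{m-1}}\prod_{i=1}^mp^{U_i}_{t(s_i-s_{i-1})}(z_{i-1},z_i)\prod_{i=1}^{m-1}\vol(dz_i).
\]
Lemma \ref{l.loc} (b) finishes the proof.
\end{proof}

By scaling, the same statement holds for paths on any compact time interval.

\section{Upper estimate}\label{s.up}

\subsection{Modulus of continuity}

\begin{proposition}\label{p.mod}
There is a universal constant $c_0>0$ with the following property. Let $f$ be smooth and bounded with $|\nabla f|\le1$. Suppose that $df$ has compact support, or that $V$ is tame. Then
\[
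\Lambda^+\bigl([f\circ\omega]_{2^{-m}}>r\bigr)\le-c_0r^2m,\qquad r>0,\ m=1,2,\dots
\]
\end{proposition}

\begin{proof}
Let $[s,u]\subset(0,1)$ be a dyadic interval of length $2^{-j}$. Note that $s\ge2^{-j}$ and $1-u\ge2^{-j}$. For a suitable event $G$ we shall prove
\begin{equation}\label{mom}
\int_Ge^{\lambda(f(\omega_u)-f(\omega_s))}\,d\B^t_{x,y}\le C(t2^{-j})^{-2N}\exp\{t2^{-j}(\lambda^2/2+H|\lambda|+H)\},
\end{equation}
with constants independent of $t,\lambda$ and the interval.

Assume \eqref{mom}. Put $\theta_j=r\sqrt{j2^{-j}}\le r$ and take $\lambda=\pm\theta_j/(t2^{-j})$. Chebyshev's inequality gives
\[
\B^t_{x,y}\bigl(G,\ |f(\omega_u)-f(\omega_s)|>\theta_j\bigr)\le C'(t2^{-j})^{-2N}e^{-r^2j/(2t)} .
\]
Sum over all such intervals with $j\ge m$. The sum is at most $C't^{-2N}\sum_{j\ge m}(2^{2N+1}e^{-r^2/(2t)})^j$. So the union $G'$ of these events has $\Lambda^+(G')\le-r^2m/2$.

If $0<s<u<1$ are dyadic rationals and $u-s\le2^{-m}$, then $[s,u]$ is a union of dyadic intervals, at most two of each length. Hence on $G\setminus G'$,
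\[
|f(\omega_u)-f(\omega_s)|\le2\sum_{j\colon2^{-j}\le u-s}\theta_j\le C_0r\,\psi(u-s),
\]
with a universal $C_0$. By continuity this extends to $s=0$, to $u=1$ and to non-dyadic times. Therefore
\begin{equation}\label{modG}
\Lambda^+\bigl([f\circ\omega]_{2^{-m}}>C_0r\bigr)\le\max\{-r^2m/2,\ \Lambda^+(G^c)\}.
\end{equation}

Suppose first that $df$ has compact support, and let $G$ be the whole space. With $H=\sup|Lf|<\infty$ we have $Le^{\lambda f}\le(\lambda^2/2+H|\lambda|)e^{\lambda f}$. So $\exp\{\lambda f(X_\tau)-\tau(\lambda^2/2+H|\lambda|)\}1_{\{\tau<\zeta\}}$ is a supermartingale. Also $\sup_zp_{t(1-u)}(z,y)\le C(t2^{-j})^{-N}$ by Lemma \ref{l.loc} (a). This proves \eqref{mom}, and hence the proposition, in the first case.

Apply this case to bump functions at $x$ and $y$. For any neighborhoods $U_x\ni x$ and $U_y\ni y$, the event $G_\delta=\{\omega([0,\delta])\subset U_x,\ \omega([1-\delta,1])\subset U_y\}$ then satisfies
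\begin{equation}\label{Gd}
\Lambda^+(G_\delta^c)\to-\infty\qquad\text{as }\delta\searrow0 .
\end{equation}

Now let $V$ be tame. Take good neighborhoods as $U_x,U_y$, and take $G=G_\delta$. Put $s'=s\wedge\delta$ and $u'=u\vee(1-\delta)$. The left side of \eqref{mom} is at most
\[
\bigl\langle1_{U_x}p_{ts'}(x,\cdot),\ P_{t(s-s')}\,e^{-\lambda f}P_{t(u-s)}e^{\lambda f}\,P_{t(u'-u)}\bigl[1_{U_y}p_{t(1-u')}(\cdot,y)\bigr]\bigr\rangle_{L^2}.
\]
Since $s'$ and $1-u'$ are at least $\delta2^{-j}$, Lemma \ref{l.loc} (a) and \eqref{dav} give \eqref{mom}, with $C$ depending on $\delta$. Let $\delta\searrow0$ in \eqref{modG}.
\end{proof}

\subsection{Arbitrary drifts}

\begin{proof}[Proof of Theorem \ref{t.un} {\rm(ii)}]
Fix a sequence $t_l\searrow0$ and $a>0$. Apply Proposition \ref{p.mod} to finitely many of the functions in \eqref{rho}. For each $i\ge1$ we obtain $\sigma_i>0$ such that
\[
\B^{t_l}_{x,y}\Bigl(\sup_{|u-s|\le\sigma_i}\rho(\omega_s,\omega_u)>1/i\Bigr)\le e^{-ai/t_l}
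\]
for all large $l$. After decreasing $\sigma_i$, this holds for all $l$. The paths which avoid all these events form a compact subset of $\Omega_{x,y}(\hM)$, by the Arzel\`a--Ascoli theorem. This proves exponential tightness.

It now suffices to show that, if $\hE(\eta)>2a$, then $\eta$ has a neighborhood $O$ with $\Lambda^+(O)\le-a$. Choose non-overlapping intervals $[s_j,u_j]\subset\eta^{-1}(\cM)$ whose sum in \eqref{energy} exceeds $2a$. By continuity we may assume $u_j<1$. Subdividing does not decrease the sum, so we may also assume that $\eta([s_j,u_j])$ lies in a good neighborhood $B_j$. Choose open sets $E_j,F_j\subset B_j$, containing $\eta_{s_j}$ and $\eta_{u_j}$ respectively, with $\sum_jd(E_j,F_j)^2/(u_j-s_j)>2a$. Let $O=\{\omega_{s_j}\in E_j,\ \omega_{u_j}\in F_j\text{ for all }j\}$. The Markov property and Lemma \ref{l.loc} (a) give
\[
\B^t_{x,y}(O)\le Ct^{-N}\prod_j\sup_{z\in E_j}\int_{F_j}p_{t(u_j-s_j)}(z,w)\,\vol(dw).
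\]
By Lemma \ref{l.loc} (b), $\Lambda^+(O)\le-a$.
\end{proof}

\subsection{Tame drifts}

Let $V$ be tame, and fix good neighborhoods $B_x\ni x$ and $B_y\ni y$. Sets which are small in $\cY$ may have large $d$-diameter, so multiplying the bounds \eqref{dg} is not enough. The next lemma overcomes this by slicing the sets.

\begin{lemma}\label{l.cyl}
Let $0=s_0<\dots<s_{m+1}=1$ with $m\ge2$, and put $\tau_i=s_{i+1}-s_i$. Let $A_1,\dots,A_m\subset\cM$ be Borel sets with $A_1\subset B_x$ and $A_m\subset B_y$, and let $a>0$. Suppose that
\begin{equation}\label{chain}
\sum_{i=0}^m\frac{d(z_i,z_{i+1})^2}{2\tau_i}\ge a\qquad\text{whenever }z_0=x,\ z_{m+1}=y,\ z_i\in A_i\ (1\le i\le m).
\end{equation}
Then $\Lambda^+(\omega_{s_i}\in A_i\text{ for all }i)\le-a$.
\end{lemma}

\begin{proof}
Define upper semicontinuous functions $\varphi_i\colon A_i\to[0,a]$ by
\[
\varphi_1(z)=a\wedge\frac{d(x,z)^2}{2\tau_0},\qquad\varphi_{i+1}(w)=a\wedge\inf_{z\in A_i}\Bigl\{\varphi_i(z)+\frac{d(z,w)^2}{2\tau_i}\Bigr\}.
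\]
By \eqref{chain}, $\varphi_m(z)+d(z,y)^2/(2\tau_m)\ge a$ on $A_m$. Fix $\kappa>0$, and split each $A_i$ into finitely many sets of the form $A_i'=\{c_i\le\varphi_i<c_i+\kappa\}$. For any choice of non-empty pieces,
\[
\frac{d(x,A_1')^2}{2\tau_0}\ge c_1,\qquad\frac{d(A_i',A_{i+1}')^2}{2\tau_i}\ge c_{i+1}-c_i-\kappa,\qquad\frac{d(A_m',y)^2}{2\tau_m}\ge a-c_m-\kappa .
\]
The mass of $\{\omega_{s_i}\in A'_i\text{ for all }i\}$ is at most
\[
\|1_{A_1'}p_{t\tau_0}(x,\cdot)\|\ \prod_{i=1}^{m-1}\|1_{A_i'}P_{t\tau_i}1_{A_{i+1}'}\|\ \|1_{A_m'}p_{t\tau_m}(\cdot,y)\| .
\]
By Lemma \ref{l.loc} (b) and \eqref{dg}, this event has $\Lambda^+\le-a+m\kappa$. There are finitely many choices of pieces, and $\kappa$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.un} {\rm(iii)}]
Put $S_a=\{\gamma\in\Omega_{x,y}(\cM)\mid\cE(\gamma)\le2a\}$. By (C) and the Arzel\`a--Ascoli theorem, its closure $\bar S_a$ in $\Omega(\cY)$ is compact. Since $\bar S_a\subset\{\uE\le2a\}\subset\bar S_{a+1}$, the function $\uE$ is good. A closed set $A$ with $\inf_A\uE>2a$ is at positive distance from $S_a$. So it suffices to prove, for all $a,\kappa>0$, that
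\begin{equation}\label{FW}
\Lambda^+\bigl(\rho_\infty(\omega,S_a)>3\kappa\bigr)\le-a .
\end{equation}

Call an event \emph{negligible} if its $\Lambda^+$ is at most $-a$. Finite unions of negligible events are negligible. By Lemma \ref{l.smooth} and Proposition \ref{p.mod}, for each $r>0$ there is $\sigma(r)>0$ such that
\begin{equation}\label{osc}
\Bigl\{\sup_{|u-s|\le\sigma(r)}|f(\omega_u)-f(\omega_s)|\ge r\Bigr\}
\end{equation}
is negligible for every bounded $1$-Lipschitz $f$. Note that $\sigma(r)$ does not depend on $f$. Take $r=1$, $R=\lceil1/\sigma(1)\rceil+1$ and $f=d(x,\cdot)\wedge R$. We see that, outside a negligible event, $\omega$ stays in $D=\{d(x,\cdot)\le R\}$.

By (C), $D$ is a union of finitely many non-empty Borel sets $D_l$ of $\rho$-diameter at most $\kappa$. Also there is $r\in(0,1)$ such that $\rho(z,w)\le\kappa$ whenever $z\in D$ and $d(z,w)\le r$. Discard the events \eqref{osc} for this $r$ and the functions $d(D_l,\cdot)\wedge1$. Choose a partition as in Lemma \ref{l.cyl}, with mesh at most $\sigma(r)\wedge r^2/(2a)$. By \eqref{Gd} we can take $s_1$ and $1-s_m$ so small that $\omega_{s_1}\in B_x$ and $\omega_{s_m}\in B_y$ outside a negligible event.

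The remaining paths are covered by finitely many events $\{\omega_{s_i}\in A_i\text{ for all }i\}$, where $A_i=D_{l_i}$, intersected with $B_x$ if $i=1$ and with $B_y$ if $i=m$. Those which satisfy \eqref{chain} are negligible, and we discard them too.

If $\omega$ has not been discarded, it lies in one of these events for which some chain $(z_i)$ violates \eqref{chain}. Joining the $z_i$ by almost minimizing paths, we get $\gamma\in S_a$ with $\gamma_{s_i}\in D_{l_i}$. Given $s$, let $s_i$, $1\le i\le m$, be an endpoint of a partition interval containing $s$. Then $d(\gamma_s,\gamma_{s_i})\le\sqrt{2a|s-s_i|}\le r$ and $d(\omega_s,D_{l_i})<r$. Hence $\rho(\omega_s,\gamma_s)\le3\kappa$, which proves \eqref{FW}.
\end{proof}

\section{Optimality of the upper estimate}\label{s.fast}

We now prove Theorem \ref{t.ends} (iii) and (iv). If $n=1$, then $\cM$ is a circle or an interval. In the latter case, truncating a path at levels close to the two ends shows that $\hE=\uE$. So both assertions follow from Theorem \ref{t.ends} (i), (ii), with $W=0$.

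From now on $n\ge2$. If $\hE(\eta)<\infty$, then $\eta([0,1])\cap\cM$ is closed in $\cM$. It has volume zero, being a countable union of rectifiable curves. Put $\B^t_*=\iint\B^t_{z,w}\,\vol(dz)\vol(dw)$.

\begin{proposition}\label{p.fast}
Let $\eta\in\Omega(\hM)$ satisfy $\eta_0,\eta_1\in\cM$ and $\hE(\eta)<b$, and let $O$ be an open neighborhood of $\eta$. Let $K\subset\cM$ be compact, and let $\Sigma\subset\cM$ be closed with volume zero. Then there are a horizontal field $W$, with compact support disjoint from $K\cup\Sigma$, and a compact set $\Gamma\subset\cM$, with $\Gamma\cap K\subset\eta([0,1])$, which have the following property.

For every drift $V$ and every open $U\supset\Gamma$ there is $t_0>0$ such that, if $t\le t_0$ and $\lambda\ge1/t$, the measures for the drift $V+\lambda W$ satisfy
\[
\B^t_{\eta_0,\eta_1}(O\cap\Omega(U))\ge e^{-b/(2t)},\qquad\B^t_*(O\cap\Omega(U))\ge e^{-b/(2t)} .
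\]
\end{proposition}

\begin{proof}
\emph{Step 1: replacing the visits to the ends.}
Choose $\kappa>0$ such that $O$ contains the ball of radius $2\kappa$ around $\eta$. Enlarge $K$ so that it contains $\eta_0$ and $\eta_1$, and so that $\hat\cC$ has diameter less than $\kappa$ for every unbounded component $\cC$ of $\cM\setminus K$. This is possible because the set of ends is compact. Add $\eta([0,1])\cap\cM$ to $\Sigma$.

The sets $\hat\cC$ are open and disjoint, and they cover the ends. Hence there are finitely many disjoint intervals $[s_j,u_j]\subset(0,1)$, whose interiors cover the compact set $\eta^{-1}(\hM\setminus\cM)$, such that $\eta([s_j,u_j])\subset\hat\cC_j$ for some unbounded components $\cC_j$.

By the Chow--Rashevskii theorem, $\eta_{s_j}$ can be joined to $\eta_{u_j}$ in $\cC_j$ by finitely many non-constant integral arcs of fields $Z_v$, with $v$ constant on each arc. By subdividing them and multiplying the vectors $v$ by a constant, we may assume that each arc is embedded and that their total duration is less than $(u_j-s_j)/2$. List the arcs for all $j$ as $\alpha_1,\dots,\alpha_p$.

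Let $\tau>0$ be small. We move the initial points of the arcs slightly, one after another, keeping their controls and durations. The flow of $Z_v$ preserves null sets. So, by Fubini's theorem, we can arrange that $\alpha_l$ spends zero time in the null set $\Sigma\cup\alpha_1\cup\dots\cup\alpha_{l-1}$. We make the moves so small that the arcs remain embedded in $\cC_j$, and that each resulting gap can be closed in $\cC_j$ by a \emph{link} of duration $\tau$ and energy at most $\tau$. This includes the gaps at $\eta_{s_j}$ and $\eta_{u_j}$.

Let $\gamma\in\Omega(\cM)$ equal $\eta$ outside the intervals $[s_j,u_j]$. On $[s_j,u_j]$, let it first rest at $\eta_{s_j}$ and then follow the links and the arcs. Then $\rho_\infty(\gamma,\eta)<\kappa$. Put $\Gamma=\gamma([0,1])$.

Measure lengths with a fixed Riemannian metric. The arcs have speed bounded below, uniformly for small $\tau$. The links have total length $O(\tau)$. Each arc meets $\Sigma$ and the other arcs in a set of length zero. Therefore the times at which an arc lies in $\Sigma$, in a link or in another arc form a closed set of measure $O(\tau)$. In the interior of the time intervals of the arcs, choose finitely many disjoint closed intervals which avoid this set and omit only $O(\tau)$ of the total duration of the arcs.

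Call these intervals \emph{fast}, and call their images under $\gamma$ \emph{tracks}. Let $S$ be the closure of the rest of $[0,1]$. The tracks are disjoint embedded arcs which avoid $K\cup\Sigma$, and $\gamma(S)$ meets them only at their endpoints. The energy $b'$ of $\gamma$ on $S$ is at most $\hE(\eta)+O(\tau)$. Fix $\tau$ so that $b'<b$.

\emph{Step 2: the vector field.}
Consider a track with control $v$ and duration $\theta$. It has a neighborhood $\cN\subset\cC_j\setminus\Sigma$ with flow box coordinates $(\xi,\xi')\in\R\times\R^{n-1}$, in which $Z_v=\partial_\xi$ and the track is $[0,\theta]\times\{0\}$. Take these neighborhoods pairwise disjoint. Fix $\delta\in(0,1)$ so small that
\begin{equation}\label{delta}
6\sqrt\delta<\theta/2\quad\text{for every track},\qquad b'+\delta\sum_{\rm tracks}|v|^2\theta<b .
\end{equation}
For each track take $\chi\in C_c^\infty(\cN\setminus\gamma(S))$ with $\chi\ge0$, and with $\chi\ge2$ near $[\delta,\theta-\delta]\times\{0\}$. Put $W=\sum_{\rm tracks}\chi Z_v$.

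\emph{Step 3: crossing a track.}
Let $V$ and $U$ be given. For small $r\in(0,\delta)$, the box $R=(-3r,\theta+3r)\times\{|\xi'|<3r\}$ is relatively compact in $\cN\cap U$. Moreover $\chi\ge2$ on $R\cap\{\delta\le\xi\le\theta-\delta\}$, and $\chi=0$ on $R\cap\{\xi\ge\theta-3r\}$.

Let $Y_s=X_{ts}$ for the drift $V+\lambda W$, where $\lambda t\ge1$. Let it start at a point $z$ of the box $R^-=\{|\xi|<r,\ |\xi'|<r\}$. Let $A$ be the event that $Y$ stays in $R$ during $[0,\theta]$ and that $Y_\theta\in R^+=\{|\xi-\theta|<2r,\ |\xi'|<2r\}$. We claim that
\begin{equation}\label{cross}
\liminf_{t\searrow0}t\log\inf_{\lambda\ge1/t,\ z\in R^-}\mathbb P_z(A)\ge-\delta|v|^2\theta/2 .
\end{equation}

Let $T$ be the first time at which $\xi(Y)=\theta$ or $Y$ leaves $R$. By Girsanov's theorem, adding the drift $\sqrt\delta Z_v$ up to time $T\wedge\theta$ produces a measure $\tilde{\mathbb P}_z$ with relative entropy at most $\delta|v|^2\theta/(2t)$. Under $\tilde{\mathbb P}_z$, until $Y$ leaves $R$,
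\[
Y_s=z+(1,0)\int_0^s\bigl(t\lambda\chi(Y_u)+\sqrt\delta\,1_{\{u<T\}}\bigr)du+\Theta_s .
\]
Here $\Theta$ is the sum of a martingale with bracket $O(t)$ and a drift of size $O(t)$, uniformly in $\lambda$ and $z$. We stop it when $Y$ leaves $R$. The event $\{\sup_{s\le\theta}|\Theta_s|<r\}$ thus has probability tending to $1$, uniformly.

On this event $|\xi'(Y)|<2r$ and $\xi(Y)>-2r$. Let $\Theta^1$ be the first component of $\Theta$. Before $T$, the process $\xi(Y)-\Theta^1$ stays in $(-r,\theta+r)$ and increases at speed at least $\sqrt\delta$. Its speed is at least $2$ while it lies in $[\delta+r,\theta-\delta-r]$. Therefore
\[
T\le(2\delta+4r)/\sqrt\delta+\theta/2<\theta,\qquad\xi(Y_T)=\theta .
\]
After $T$ the integrand vanishes as long as $\xi(Y)\ge\theta-3r$, so $Y$ stays in $R^+$. Thus $\tilde{\mathbb P}_z(A)\to1$ uniformly. The entropy inequality
\[
\tilde{\mathbb P}_z(A)\log\frac1{\mathbb P_z(A)}\le\frac{\delta|v|^2\theta}{2t}+\log2
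\]
now gives \eqref{cross}.

\emph{Step 4: concatenation.}
On each component of $S$, apply Theorem \ref{t.un} (i) to $\gamma$. Use a neighborhood consisting of paths which stay in $U\setminus\supp W$ and within $\rho$-distance $\kappa$ of $\gamma$. The resulting lower bounds do not depend on $\lambda$. They hold uniformly for endpoints in certain neighborhoods of the endpoints of the piece. Choose $r$ so small that the boxes $R^\pm$ of all tracks lie in the corresponding neighborhoods.

Now combine these bounds with \eqref{cross} by the Markov property, integrating over the boxes $R^-$. The concatenated paths lie in $O\cap\Omega(U)$, because on a fast interval both they and $\eta$ lie in the same $\hat\cC_j$. By \eqref{delta}, we obtain $b''<b$ such that $\B^t_{z,w}(O\cap\Omega(U))\ge e^{-b''/(2t)}$ for all small $t$, all $\lambda\ge1/t$, and all $z,w$ in fixed neighborhoods of $\eta_0,\eta_1$. Both assertions follow.
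\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ends} {\rm(iii)}]
Consider the pairs $(O,b)$, with $O$ in a countable base of $\Omega(\hM)$ and $b$ rational, such that $O$ contains a path with endpoints in $\cM$ and $\hE<b$. Choose one such path for each pair. List the resulting triples in a sequence $(O_q,b_q,\eta^q)_{q\ge1}$ in which each occurs infinitely often. Let $q^+$ be the first index after $q$ at which the $q$th triple recurs.

We first choose the fields. Put $K_0=K$. Apply Proposition \ref{p.fast} to the $q$th triple, the compact set $K_{q-1}$ and
\[
\Sigma_q=\cM\cap\bigcup_{i\le q^+}\eta^i([0,1]).
\]
This gives $W_q$ and $\Gamma_q$. Take a compact $K_q$ whose interior contains $K_{q-1}\cup\Gamma_q\cup\supp W_q$, in such a way that the $K_q$ exhaust $\cM$. For any constants $\lambda_q$, the sum $W=\sum_q\lambda_qW_q$ is locally finite. It is horizontal and vanishes on $K$.

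The fields $W_i$ with $i>q$ vanish on $K_q$. If $i<q\le i^+$, then $\supp W_i$ lies in $K_{q-1}\setminus\Sigma_i$, while $\Gamma_q\cap K_{q-1}\subset\eta^q([0,1])\cap\cM\subset\Sigma_i$. So there is an open set $U_q\supset\Gamma_q$, independent of the constants, on which
\[
W=\lambda_qW_q+\sum_{i\colon i^+<q}\lambda_iW_i .
\]

This allows us to choose the constants recursively. At step $q$, the $\lambda_i$ with $i^+<q$ are already known. Let $t_q$ be a threshold given by Proposition \ref{p.fast} for $U_q$ and the drift $V+\sum_{i^+<q}\lambda_iW_i$. Decrease it so that the sequence $(t_q)$ decreases to $0$. If $q=i^+$ for some $i$, put $\lambda_i=1/t_q$.

For the drift $V+W$ we then have $\B^t_*(O_q)\ge e^{-b_q/(2t)}$ whenever $t_{q^+}\le t\le t_q$. As $q$ runs through the occurrences of one triple, these intervals cover all small $t$. Consequently
\begin{equation}\label{star}
\liminf_{t\searrow0}t\log\B^t_*(O')\ge-\hE(\eta)/2
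\end{equation}
for every $\eta$ with endpoints in $\cM$ and every open neighborhood $O'$ of $\eta$.

It remains to pin the endpoints. Let $O$ be a neighborhood of $\eta\in\Omega_{x,y}(\hM)$. For all small $\theta>0$ there are neighborhoods $U_x\ni x$, $U_y\ni y$ and $O'\ni\eta$ with the following property. A path from $x$ to $y$ belongs to $O$ if it stays in $U_x$ during $[0,\theta]$, stays in $U_y$ during $[1-\theta,1]$, and is an affine reparametrization of a path of $O'$ in between. Shrink $O'$ so that the endpoints $z,w$ of its paths lie in good neighborhoods of $x,y$ for $U_x,U_y$, and satisfy $d(x,z)\le\theta$ and $d(w,y)\le\theta$. Then
\[
\B^t_{x,y}(O)\ge\inf_zp^{U_x}_{t\theta}(x,z)\cdot\B_*^{t(1-2\theta)}(O')\cdot\inf_wp^{U_y}_{t\theta}(w,y).
\]
By Lemma \ref{l.loc} (b) and \eqref{star}, $\Lambda^-(O)\ge-\theta-\hE(\eta)/(2-4\theta)$. Let $\theta\searrow0$. With Theorem \ref{t.un} (ii), this proves the LDP for $\{\B^t_{x,y}\}$, and hence for $\{\Q^t_{x,y}\}$. Goodness follows from the lower estimate and exponential tightness \cite[Lemma 1.2.18]{dz}.
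\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ends} {\rm(iv)}]
If $\hE=\uE$, then part (i) is an LDP for $\{\B^t_{x,y}\}$, and we normalize it. Conversely, suppose that $\hE(\eta)<b<b'<\uE(\eta)$ for some $\eta\in\Omega_{x,y}(\hM)$. Choose open neighborhoods $O,O'$ of $\eta$ such that $\bar O\subset O'$ and the infimum of $\uE$ over the closure of $O'$ exceeds $b'$. We construct a drift for which
\begin{equation}\label{oscil}
\Lambda^+(O)\ge-b/2>-b'/2\ge\Lambda^-(O').
\end{equation}

Changing $\vol$ does not change the class of operators $L$, so we may choose it as we like. Take $\chi_j\in C_c^\infty(\cM,[0,1])$ such that every compact set lies in $\{\chi_j=1\}$ for large $j$. Take $\vol$ so small on the supports of the $\nabla\chi_j$ that $\int|\nabla\chi_j|^2d\vol\to0$. Then the diffusion with zero drift is recurrent, and hence does not explode \cite[Section 1.6]{fot}. By Girsanov's theorem, a compactly supported horizontal drift does not cause explosion either.

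Start with the drift $V^0=0$ and a compact neighborhood $K_0$ of $\{x,y\}$. Suppose that a compactly supported horizontal drift $V^{q-1}$ and a compact set $K_{q-1}\supset K_0$ have been chosen. As $V^{q-1}$ is tame, Theorem \ref{t.un} (iii) gives $t_q'<1/q$ such that $\B_{x,y}^{t_q'}(O')\le e^{-b'/(2t_q')}$.

Let $T$ be the exit time from the interior of a compact set $K\supset K_{q-1}$. Consider any drift which equals $V^{q-1}$ on $K$. The pinned paths which exit have mass
\[
\mathbb E_x[p_{t-T}(X_T,y);\,T<t]\le C\,\mathbb P_x(T<1).
\]
Here we used Lemma \ref{l.loc} (a), with $U_0$ the interior of $K_0$, so $C$ is the same for all these drifts. The last probability depends only on $V^{q-1}$, and it tends to $0$ as $K\nearrow\cM$. We may therefore fix $K$ so that
\begin{equation}\label{slow}
\B_{x,y}^{t_q'}(O')\le2e^{-b'/(2t_q')}\qquad\text{for every drift equal to $V^{q-1}$ on $K$.}
\end{equation}

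Apply Proposition \ref{p.fast} to $\eta,b,O,K$, with $\Sigma=\emptyset$, the drift $V^{q-1}$ and a relatively compact $U$. We obtain a field $W$ and $t_q<1/q$ such that $V^q=V^{q-1}+W/t_q$ satisfies $\B^{t_q}_{x,y}(O\cap\Omega(U))\ge e^{-b/(2t_q)}$. Take compact sets $K_q\supset K\cup\bar U\cup\supp W$ which exhaust $\cM$. The drift $\lim_qV^q$ is smooth and equals $V^q$ on $K_q$. By \eqref{slow} and the last inequality, it satisfies \eqref{oscil}.

Suppose that, for this drift, $\{\Q^t_{x,y}\}$ satisfies an LDP with some rate function $I$. Take $\gamma\in\Omega_{x,y}(\cM)$ of finite energy, and let $A_\kappa$ be the ball of radius $\kappa$ around it. As $\kappa\searrow0$, both $\Lambda^\pm(A_\kappa)$ tend to $-\cE(\gamma)/2$, by part (i). Likewise the upper and lower limits of $t\log\Q^t_{x,y}(A_\kappa)$ both tend to $-I(\gamma)$. The quantity
\[
t\log p_t(x,y)=t\log\B^t_{x,y}(A_\kappa)-t\log\Q^t_{x,y}(A_\kappa)
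\]
is bounded as $t\searrow0$, so $I(\gamma)<\infty$ and this quantity converges. Hence $\{\B^t_{x,y}\}$ also satisfies an LDP. As $\bar O\subset O'$, this forces $\Lambda^+(O)\le\Lambda^-(O')$, contradicting \eqref{oscil}.
\end{proof}

\appendix
\section{L\'evy's modulus of continuity}\label{s.app}

We prove the last assertion of Theorem \ref{t.complete}. It strengthens the $\alpha$-H\"older topologies, $\alpha<1/2$, of \cite{bai,in3}, even for compact $\cM$. By L\'evy's theorem, Brownian paths have infinite norm for every modulus which is $o(\psi)$. For the use of such norms without pinning, see \cite{fv}.

Let $\cM$ be complete, and fix $a,r>0$. The set $S_a=\{\gamma\in\Omega_{x,y}(\cM)\mid\cE(\gamma)\le2a\}$ is compact. By the LDP already proved, there is a compact ball $K$, containing all paths of $S_a$, such that the paths which leave $K$ have $\Lambda^+\le-a$. Apply Proposition \ref{p.mod} to multiples of compactly supported functions which agree on $K$ with the coordinates of $\iota$. We obtain $\sigma>0$ and an event $G$ with $\Lambda^+(G^c)\le-a$, whose paths stay in $K$ and satisfy $[\iota\circ\omega]_\sigma\le r$.

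The paths $\iota\circ\gamma$, $\gamma\in S_a$, are uniformly $\frac12$-H\"older. So, after decreasing $\sigma$, they satisfy the same bound. Since $[g]_1\le[g]_\sigma+2\sup|g|/\psi(\sigma)$, there is $\kappa>0$ such that
\begin{equation}\label{transfer}
\omega\in G\cup S_a,\quad\gamma\in S_a,\quad d_\infty(\omega,\gamma)<\kappa\quad\Longrightarrow\quad[\iota\circ\omega-\iota\circ\gamma]_1<3r .
\end{equation}
As $r$ is arbitrary, $S_a$ is compact for the new distance too.

Let $A$ be a Borel set. Suppose that $A$ contains the new ball of radius $3r$ around a path $\gamma$ with $\cE(\gamma)<2a$. By \eqref{transfer}, $A\supset G\cap\{d_\infty(\cdot,\gamma)<\kappa\}$. Hence $\Lambda^-(A)\ge-\cE(\gamma)/2$.

Suppose instead that the new closure of $A$ misses $S_a$. Then $A$ is at new distance at least $3r$ from $S_a$, for some $r>0$. By \eqref{transfer}, $A\subset G^c\cup\{d_\infty(\cdot,S_a)\ge\kappa\}$. Hence $\Lambda^+(A)\le-a$. Dividing by $p_t(x,y)$ completes the proof. \qed

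\end{document}
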